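\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\title{Interpolation by Holomorphic $L_{2}$ Functions on Coverings of Holomorphically Convex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine exactly which data on finitely many fibres can be interpolated by holomorphic $L_2$ functions on an arbitrary covering of a holomorphically convex manifold, over a relatively compact domain. This removes from a theorem of Brudnyi both strong pseudoconvexity and the restriction to points outside the exceptional set. We also settle three problems of Gromov, Henkin and Shubin on coverings of strongly pseudoconvex manifolds. Two have positive answers and one has a negative answer.
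\end{abstract}

\sect{Introduction.}

{\bf 1.1.} Let $N$ be a connected complex manifold of dimension $n$, and let $M\subset\subset N$ be a domain with boundary $bM$. Let $r:N'\to N$ be an unbranched covering with countable fibres. It need not be regular or connected. We write $V':=r^{-1}(V)$ for $V\subset N$ and $z':=r^{-1}(z)$ for $z\in N$. The {\em fibre norm} of a function $F$ is
$$
\|F\|_z:=\Big(\sum_{y\in z'}|F(y)|^2\Big)^{1/2},
$$
and $l_2(z')$ is the corresponding Hilbert space. Volumes on $N'$ are measured in a Riemannian metric lifted from $N$, and $H^2(M')$ is the space of square integrable holomorphic functions on $M'$. Following [GHS], we call $y\in bM'$ a {\em peak point} for $H^2(M')$ if some unbounded function in $H^2(M')$ is bounded off every neighbourhood of $y$.

Suppose for the moment that $M$ is strongly pseudoconvex. Its {\em exceptional set} $C_M$, the union of its compact analytic subsets without isolated points, is then compact and analytic. For regular coverings, Gromov, Henkin and Shubin [GHS] proved that $H^2(M')$ has infinite von Neumann dimension and has local peak functions at all boundary points. Brudnyi [Br1, Th.~1.1] dispensed with the group:

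\medskip\noindent
{\bf Theorem} {\em Let $M$ be strongly pseudoconvex. Then
\begin{itemize}
\item[(a)] arbitrary $l_2$ data on the fibres over finitely many points of $M\setminus C_M$ are interpolated by a function in $H^2(M')$;
\item[(b)] all points of $bM'$ are peak points for $H^2(M')$.
\end{itemize}}

In [Br2] he extended (a) to weighted $L_p$ spaces and to submanifolds. There too $M$ is strongly pseudoconvex and the interpolation set avoids $C_M$. Domains in Stein manifolds are treated in [Br3]. The present paper gives a necessary and sufficient condition for interpolation that contains neither restriction.

\medskip\noindent
{\bf 1.2.} From now on $N$ is {\em holomorphically convex}. Let $p:N\to X$ be its Remmert reduction, a proper holomorphic surjection with connected fibres onto a normal Stein space. The dimension of $X$ may be anything from $0$ to $n$. Put $\Phi_z:=p^{-1}(p(z))$. The connected components of the sets $\Phi_z'$ will be called {\em lifted fibres}.

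Let $z_1,\dots,z_m$ be distinct points. We call data $f_i\in l_2(z_i')$ {\em admissible} if $f_i(y_1)=f_j(y_2)$ whenever $y_1\in z_i'$ and $y_2\in z_j'$ lie in the same lifted fibre. The case $i=j$ is included, so admissible data vanish on noncompact lifted fibres.

Let $A(M):={\cal O}(M)\cap C(\overline M)$. Let $A_2(M')\subset H^2(M')$ consist of those $F\in{\cal O}(M')\cap C(\overline{M'})$ whose fibre norm is finite and continuous on $\overline M$. A point is a {\em strict peak point} for one of these algebras if some function in the algebra equals $1$ there and has modulus less than $1$ everywhere else.

\begin{Th}\label{main}
Let $N$ be holomorphically convex, $M\subset\subset N$ any domain, and $r:N'\to N$ any covering.
\begin{itemize}
\item[(a)] Let $z_1,\dots,z_m\in\overline M$ be distinct. For all admissible data $f_i\in l_2(z_i')$ there is $F\in A_2(M')$, holomorphic near $\overline{M'}$, with
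$$
F|_{z_i'}=f_i\quad(1\le i\le m),\qquad \sup_{z\in\overline M}\|F\|_z\le C\max_i\|f_i\|_{z_i}.
$$
The constant $C$ does not depend on the data or on the covering. Conversely, if all $\Phi_{z_i}$ lie in $M$, then the restrictions to the $z_i'$ of every function in $H^2(M')$ are admissible.
\item[(b)] Let $x\in bM$ satisfy $\Phi_x=\{x\}$, and let $y\in x'$. Then $y$ is a strict peak point for $A_2(M')$ if and only if $x$ is a strict peak point for $A(M)$. In this case $y$ is also a peak point for $H^2(M')$.
\end{itemize}
\end{Th}

Applying (a) to characteristic functions of compact lifted fibres gives the following.

\begin{Cor}
Let $M$ be a union of fibres of $p$. The common zero set of $H^2(M')$ is the union of the noncompact lifted fibres in $M'$. Two points outside this set are separated by $H^2(M')$ exactly when they lie in different lifted fibres. In particular, $H^2(M')\neq\{0\}$ if and only if $M'$ contains a compact lifted fibre.
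\end{Cor}

If $M$ is strongly pseudoconvex, we take for $N$ a slightly larger strongly pseudoconvex domain. It is holomorphically convex [G], and coverings of $M$ extend to it. The fibres of $p$ are the points of $N\setminus C_M$ and the connected components of $C_M$. Every point of $bM$ is a strict peak point for $A(M)$, see [GR, Ch.~IX]. Hence Theorem \ref{main} contains [Br1, Th.~1.1], and it also decides what happens on $C_M$. We do not treat the weights and the exponents other than $2$ considered in [Br2].

The convexity of $N$ cannot simply be omitted, even if ${\cal O}(N)$ separates points. Let
$$
M=\{z\in\Co^2:1<(|z_1|-3)^2+(|z_2|-3)^2<4\},
$$
and let $N$ be a slightly larger domain of the same form. Then $M$ is the product of an annulus and a torus. Let $M'$ be obtained by unwinding the annulus. The Laurent coefficients of a holomorphic function on $M'$ are locally constant on the unwound annulus. So the function descends to $M$, and $H^2(M')=\{0\}$.

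\medskip\noindent
{\bf 1.3.} In [GHS, Section 4] the following problems are posed for regular coverings of a strongly pseudoconvex $M$ (see also [Br3, Section 1]).
\begin{itemize}
\item[1.] Can the points of $bM'$ be separated by finitely many functions in $H^2(M')\cap C(\overline{M'})$?
\item[2.] For $n=2$, does $H^2(M')\cap C(\overline{M'})$ contain a function without zeros on $bM'$?
\item[3.] For $n\ge2$, does every $CR$ function in $L_2(bM')\cap C(bM')$ extend to a function in $H^2(M')\cap C(\overline{M'})$?
\end{itemize}
For domains in Stein manifolds, [Br3] answers Problem 2 positively, Problem 1 under a hypothesis on the covering group, and Problem 3 for functions with bounded fibre norm. For general $M$, Problem 3 is solved in [Br4] for functions that have bounded fibre norm and satisfy an $l_2$-valued Lipschitz condition; see also [Br5].

\begin{Th}\label{ghs}
Consider strongly pseudoconvex manifolds $M$ with $C^\infty$ boundary.
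\begin{itemize}
\item[(1)] For every covering there are $2n+1$ functions in $A_2(M')$ that separate all points of $\overline{M'}\setminus C_M'$.
\item[(2)] There are such an $M$ of dimension $2$ and an infinite cyclic covering $M'$ for which every function in $H^2(M')\cap C(\overline{M'})$ has a zero on $bM'$.
\item[(3)] For $n\geq2$ and every covering, each $CR$ function in $L_2(bM')\cap C(bM')$ extends to a function in $H^2(M')\cap C(\overline{M'})$.
\end{itemize}
\end{Th}

As in [Br1]--[Br4], we regard functions on a covering as sections of a flat Hilbert bundle. We push this bundle down to a domain in $\Co^d$, $d=\dim X$, where it is defined off a hypersurface $D$. Solving one $\db$-equation off $D$ is a known way to obtain bounded functions on finite branched coverings, cf.\ [De]. It gives functions that vanish over $D$, whereas we must prescribe values there. The new step is Proposition \ref{key}. It solves a finite chain of $\db$-equations on thin pseudoconvex tubes around the strata of $D$, each with values in its own bundle of local invariants.

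\sect{Auxiliary Results.}

{\bf 2.1.} For open $V\subset N$, let ${\cal O}_2(V')$ be the space of holomorphic functions on $V'$ with locally bounded fibre norm. By the mean value inequality, $H^2(V')\subset{\cal O}_2(V')$. Over an evenly covered ball, an element of ${\cal O}_2(V')$ is a holomorphic map into $l_2$. In particular, its fibre norm is continuous.

\begin{Lm}\label{trace}
Let $F\in{\cal O}_2(V')$, and let $\Phi\subset V$ be a compact connected analytic set. Then $F$ is constant on each component of $\Phi'$, and it is zero on the noncompact components.
\end{Lm}
{\bf Proof.} For $k\ge2$ the Poincar\'e series $\tau_k(z):=\sum_{y\in z'}F(y)^k$ is holomorphic on $V$, hence constant on $\Phi$. The function
$$
t\mapsto\sum_{y\in z'}\frac{F(y)^2}{1-tF(y)}
$$
is meromorphic on $\Co$ and has Taylor coefficients $\tau_k(z)$, so it does not depend on $z\in\Phi$. Its poles are exactly the reciprocals of the nonzero values of $F$ on $z'$. Thus $F(\Phi')$ is countable, and $F$ is constant on components by continuity. A noncompact component contains infinitely many points of $z'$, so the constant on it is $0$. \hfill$\Box$

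\medskip\noindent
{\bf 2.2.} A {\em permutation bundle} over an open set $T\subset\Co^d$ is a flat Hilbert bundle whose fibres carry at most countable orthonormal bases that are permuted by parallel transport. The basis vectors form a covering $\widehat T\to T$. We identify sections with functions on $\widehat T$, and we understand smoothness and $\db$ in this scalar sense. The pointwise norm $|u|$ is the $l_2$ norm over the fibre. Integrals in $\Co^d$ are taken with respect to Lebesgue measure.

\begin{Lm}\label{horm}
Let $T$ be bounded and pseudoconvex, and let $\psi$ be plurisubharmonic on $T$. Let $\eta$ be a smooth $\db$-closed $(0,1)$-form with values in a permutation bundle, with $\int_T|\eta|^2e^{-\psi}<\infty$. Then $\eta=\db w$ for a smooth section $w$ with $\int_T|w|^2e^{-\psi}<\infty$.
\end{Lm}
{\bf Proof.} Each component of $\widehat T$ is a Stein manifold [St], spread over $\Co^d$. Apply to it H\"ormander's estimate, in the form given in [D], with the flat metric and the weight $\psi+|z|^2$. The constant depends only on $\sup_T|z|$, so we may sum over the components. The solution is smooth by ellipticity. \hfill$\Box$

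\medskip
We also use the following theorem of Grauert and Remmert [GRe]. On a normal complex space, a plurisubharmonic function defined off a nowhere dense analytic set extends across that set if it is locally bounded above near it. It always extends if the set has codimension at least $2$.

\medskip\noindent
{\bf 2.3.} Let $\Omega_0\subset\Co^d$ be a convex domain. Let $h\in{\cal O}(\Omega_0)$, $h\not\equiv0$, have no multiple factors, and put $D:=\{h=0\}$. The next two lemmas are classical, and we include short proofs.

\begin{Lm}\label{dir}
There is a vector $e\neq0$ such that $D$ contains no open piece of a complex line parallel to $e$.
\end{Lm}
{\bf Proof.} The set of pairs $(z,e)$ with $\partial_e^jh(z)=0$ for all $j\geq0$ is analytic. Suppose that its projection contains every $e\ne0$. By Sard's theorem the projection then has a local holomorphic section $e\mapsto z(e)$. We have $h(z(e)+\tau e)=0$ for small $\tau$. For all but finitely many $\tau$, the Jacobian $\det(dz+\tau I)$ of $e\mapsto z(e)+\tau e$ is nonzero at a given point. So $h$ vanishes on an open set, a contradiction. \hfill$\Box$

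\medskip
Choose unitary coordinates $z=(t,\zeta)\in\Co\times\Co^{d-1}$ with $e$ along the $t$-axis. A {\em $j$-box} is a product $Q=\Delta\times B$ of a disc and a ball such that $\overline\Delta\times B\subset\Omega_0$, $h$ has no zeros on $b\Delta\times B$, and each $h(\cdot,\zeta)$, $\zeta\in B$, has $j$ zeros in $\Delta$, counted with multiplicity.

\begin{Lm}\label{box}
If $Q_1\subset Q_2$ are $j$-boxes, then $\pi_1(Q_1\setminus D)\to\pi_1(Q_2\setminus D)$ is surjective.
\end{Lm}
{\bf Proof.} Write $Q_i=\Delta_i\times B_i$. Let $\Sigma\subset B_2$ be the proper analytic subset over which the $j$ zeros are not distinct. Over $B_2\setminus\Sigma$, the set $(\overline\Delta_2\times B_2)\setminus D$ is a locally trivial fibration. It has the section $\zeta\mapsto(t_0,\zeta)$, where $t_0\in b\Delta_2$. So the fundamental group of this fibration is generated by loops in one fibre and loops in the section. It maps onto the fundamental group of $(\overline\Delta_2\times B_2)\setminus D$, because only a proper analytic subset was removed. The loops in the section contract in $\{t_0\}\times B_2$.

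Hence $\pi_1(Q_2\setminus D)$ is generated by loops in $(\Delta_2\times\{\zeta\})\setminus D$, for any $\zeta\notin\Sigma$. Take $\zeta\in B_1\setminus\Sigma$. All $j$ punctures lie in $\Delta_1$, so these loops can be pushed into $Q_1\setminus D$. \hfill$\Box$

\medskip\noindent
{\bf 2.4.} We keep the notation of section 2.3.

\begin{Proposition}\label{key}
Let $E$ be a permutation bundle over $\Omega_0\setminus D$, and let $\Omega\subset\subset\Omega_0$ be a convex domain. Let $U\subset\Omega$ be a ball centred at a point $x$, which may lie on $D$. For every flat section $v$ of $E$ over $U\setminus D$ there is a holomorphic section $s$ over $\Omega\setminus D$ such that $|s|$ is bounded near every point of $\Omega$ and
\begin{equation}\label{close}
\int_{U\setminus D}|s-v|^2\,|z-x|^{-2d}<\infty .
\end{equation}
\end{Proposition}
{\bf Proof.} After a dilation and a rescaling of $h$, we may assume that the closed $2$-neighbourhood of $\Omega$ lies in $\Omega_0$ and that $|h|\le1$ there. Put
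$$
h_j:=\frac1{j!}\frac{\partial^jh}{\partial t^j},\qquad g_j:=\Big(\sum_{i<j}|h_i|^2\Big)^{1/2},\qquad g_0:=0 .
$$
Then $|h_j|\le1$ on $\Omega$. By Lemma \ref{dir} and compactness, there is $\mu\geq1$ such that $g_{\mu+1}$ is bounded below on $\Omega$ by a positive constant. Fix $\chi\in C_0^\infty(U)$ equal to $1$ near $x$. Fix $\epsilon\in(0,1/4]$ so that the closed $\epsilon$-neighbourhood of ${\rm supp}\,\chi$ lies in $U$.

\smallskip
{\em Step 1: the tubes.} For $0\le j\le\mu$ let
$$
T_j:=\{z\in\Omega:\ 4g_j(z)<\epsilon^j|h_j(z)|^{j+1}\}.
$$
In particular $T_0=\Omega\setminus D$. Each $T_j$ is pseudoconvex, since it is a sublevel set of the continuous plurisubharmonic function $g_j/|h_j|^{j+1}$ on $\Omega\setminus\{h_j=0\}$.

For $z=(t,\zeta)\in T_j$, let $\Delta_j(z)$ be the disc with centre $t$ and radius $\varrho:=\epsilon|h_j(z)|$. Consider the expansion $h(t+\tau,\zeta)=\sum_i h_i(z)\tau^i$ on the circle $|\tau|=\varrho$. We have
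$$
\sum_{i<j}|h_i|\varrho^i\le2g_j<\tfrac12|h_j|\varrho^j,\qquad
\sum_{i>j}|h_i|\varrho^i\le2\varrho^{j+1}\le\tfrac12|h_j|\varrho^j .
$$
By Rouch\'e's theorem, $\Delta_j(z)\times B$ is a $j$-box for all small balls $B$ centred at $\zeta$. If $z\in T_i\cap T_j$ and $i<j$, then
\begin{equation}\label{nest}
\Delta_i(z)\subset\Delta_j(z),
\end{equation}
because the two discs are concentric and the first contains fewer zeros.

\smallskip
{\em Step 2: the bundles.} For $z\in T_j$, let $E_j(z)$ be the Hilbert space of flat sections of $E$ over $(\Delta_j(z)\times B)\setminus D$. This is the space of monodromy invariants. It has the orthonormal basis $(\#O)^{-1/2}\sum_{e\in O}e$, where $O$ runs over the finite monodromy orbits of basis vectors of $E$. By Lemma \ref{box}, neither the space nor the basis depends on the small ball $B$.

Enlarging $\Delta_j(z)$ slightly, we get one $j$-box that contains the small boxes attached to all points near $z$. By Lemma \ref{box} again, restriction from this box identifies the spaces $E_j(\cdot)$ at these points, together with their bases. Thus $E_j$ is a permutation bundle over {\em all} of $T_j$, including $T_j\cap D$. Also $E_0=E|_{T_0}$.

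By (\ref{nest}), restriction of sections gives flat isometric embeddings $E_j\to E_i$ over $T_i\cap T_j$ for $i<j$, and these are compatible with one another. They send distinct basis vectors to finite combinations with disjoint supports. So they preserve smoothness and commute with $\db$. By the choice of $\epsilon$, $\chi v$ is a smooth section of $E_j$ over $T_j$ for every $j$.

Fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,\infty)$. Put
$$
\chi_j:=\theta\big(4g_j\,\epsilon^{-j}|h_j|^{-j-1}\big)\ \hbox{ on }T_j,\qquad \chi_j:=0\ \hbox{ off }T_j .
$$
On the set $\Omega\cap\{g_{j+1}>0\}$, which contains $T_0,\dots,T_j$, the function $\chi_j$ is smooth and its support lies in $T_j$. Consequently, if $w$ is a smooth section of $E_j$ over $T_j$, then $\chi_jw$ is a smooth section of $E_i$ over $T_i$ for every $i\le j$. We have $\chi_0=1$ on $T_0$. For $j\geq1$ the definitions and the boundedness of $g_j$ give, on $T_0$,
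\begin{equation}\label{cut}
|\db\chi_j|\le C|h_j|^{-j-1},\qquad
g_j\ge c\,g_{j+1}^{\,j+1}\ge c\,|h_j|^{j+1}\ \hbox{ where }\chi_j\ne1,
\end{equation}
with positive constants $c$ and $C$.

\smallskip
{\em Step 3: the descent.} Let $\varphi:=2d\log|z-x|$. Define $k_0:=d$ and $k_{j+1}:=(j+1)(k_j+1)$. We construct smooth sections $w_\mu,\dots,w_0$ of $E_\mu,\dots,E_0$, in this order. They will satisfy
\begin{equation}\label{w}
\int_{T_j}|w_j|^2|h_j|^{-2k_{j+1}}e^{-\varphi}<\infty\qquad(0\le j\le\mu),
\end{equation}
and the sections $u_j:=\chi v-\sum_{l=j}^{\mu}\chi_lw_l$ will satisfy
\begin{equation}\label{u}
\int_{T_0}|\db u_j|^2g_j^{-2k_j}e^{-\varphi}<\infty\qquad(1\le j\le\mu+1).
\end{equation}

For $u_{\mu+1}=\chi v$, (\ref{u}) holds because $|v|$ is constant, $\db\chi=0$ near $x$, and $g_{\mu+1}$ is bounded below.

Suppose that $u_{j+1}$ has been constructed. By Step 2 it is a smooth section of $E_j$ over $T_j$. On $T_j$ we have $g_{j+1}\le2|h_j|$, and $D$ has measure zero. So (\ref{u}) shows that $\db u_{j+1}$ is square integrable on $T_j$ with the plurisubharmonic weight $\psi=\varphi+2k_{j+1}\log|h_j|$. Lemma \ref{horm} gives a section $w_j$ of $E_j$ that satisfies (\ref{w}) and $\db w_j=\db u_{j+1}$ on $T_j$. Then
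$$
\db u_j=(1-\chi_j)\,\db u_{j+1}-w_j\,\db\chi_j .
$$
For $j\ge1$, (\ref{cut}) and the choice of $k_{j+1}$ yield
$$
|\db u_j|\,g_j^{-k_j}\le C|\db u_{j+1}|\,g_{j+1}^{-k_{j+1}}+C|w_j|\,|h_j|^{-k_{j+1}},
$$
where the last term occurs only on $T_j$. This proves (\ref{u}) for $u_j$ and completes the construction.

Since $\chi_0=1$ on $T_0$, the section $s:=u_0=u_1-w_0$ is holomorphic on $\Omega\setminus D$. By (\ref{w}) it is square integrable and satisfies (\ref{close}).

\smallskip
{\em Step 4: boundedness.} Let $a\in D\cap\Omega$ and $h_1(a)\ne0$. Then $a\in T_1$ and $\chi_1=1$ near $a$. So in a full neighbourhood of $a$, the section $u_1=u_2-w_1$ of $E_1$ is holomorphic and square integrable. Hence $|u_1|$ is bounded near $a$.

It follows that $w_0=u_1-s$ is holomorphic near $a$ off $D$. For such $z$, apply the mean value inequality on a ball of radius $c|h(z)|$ on which $|h|$ is comparable to $|h(z)|$. This gives
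$$
|w_0(z)|^2\le C\int_{T_0}|w_0|^2|h|^{-2d}<\infty
$$
by (\ref{w}). Thus $|s|$ is bounded near $a$.

The set $\{h=h_1=0\}$ has codimension at least $2$. Indeed, $h$ has no multiple factors, so otherwise $\partial/\partial t$ would be tangent to a component of $D$, contrary to Lemma \ref{dir}. By the Grauert--Remmert theorem, the plurisubharmonic function $|s|^2$ extends first across $D\setminus\{h_1=0\}$ and then to all of $\Omega$. Therefore it is locally bounded on $\Omega$. \hfill$\Box$

\sect{Proofs.}

{\bf 3.1. Proof of Theorem \ref{main}\,(a).} The converse statement follows from Lemma \ref{trace}. For the direct statement we first treat one fibre of $p$.

\begin{Th}\label{one}
Let $\Phi$ be a fibre of $p$. There is a neighbourhood $V$ of $\overline M\cup\Phi$ with the following property. For every covering, every locally constant function $f$ on $\Phi'$ with finite fibre norm extends to a function in ${\cal O}_2(V')$.
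\end{Th}
{\bf Proof.} Let $d:=\dim X$. If $d=0$, then $\Phi=N$ and there is nothing to prove.

Let $d\geq 1$. By Bishop's theorem ([B], see also [GR, Ch.~VII]), $X$ admits a holomorphic map to $\Co^d$ under which the preimages of compact sets have compact components. Take a suitable component of the preimage of a large polydisc $\Omega_0$. We obtain a connected open set $W\supset p(\overline M\cup\Phi)$ and a proper map $\pi:W\to\Omega_0$. This map is finite and open. Put $P:=\pi\circ p$ on $p^{-1}(W)$, and let $x$ be the point $P(\Phi)$. Choose a polydisc $\Omega\subset\subset\Omega_0$ containing $P(\overline M\cup\Phi)$, and let $V:=P^{-1}(\Omega)$.

By the theorems of Remmert and Sard, the critical values of $P$ form a proper analytic subset of $\Omega_0$. It lies in a hypersurface $D=\{h=0\}$, where $h$ has no multiple factors. Over $\Omega_0\setminus D$ the map $P$ is a proper submersion. Hence both $P$ and $P\circ r$ are locally trivial fibrations there.

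For $b\in\Omega_0\setminus D$, let $E(b)$ be the space of locally constant functions $u$ on $(P\circ r)^{-1}(b)$ such that
$$
|u|^2:=\sum_{\xi\in\pi^{-1}(b)}\|u\|^2_{z_\xi}<\infty .
$$
Here $z_\xi$ is any point of $p^{-1}(\xi)$; the choice does not matter. The normalized characteristic functions of the compact components form an orthonormal basis of $E(b)$. So these spaces form a permutation bundle $E$ over $\Omega_0\setminus D$.

The compact analytic set $\Phi$ is a deformation retract of some neighbourhood $V_0$. Hence $f$ extends to a locally constant function $\tilde f$ on $V_0'$ with the same fibre norm. Since $P$ is proper and $\Phi$ is one of the finitely many components of $P^{-1}(x)$, there is a ball $U\subset\Omega$ centred at $x$ such that $P^{-1}(U)$ is the disjoint union of open sets $V_1$ and $V_2$ with $\Phi\subset V_1\subset V_0$. The function equal to $\tilde f$ on $V_1'$ and to $0$ on $V_2'$ defines a flat section $v$ of $E$ over $U\setminus D$.

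Let $s$ be the section given by Proposition \ref{key}. The formula
$$
F(y):=s\big(P(r(y))\big)(y)
$$
defines a holomorphic function on $(V\setminus P^{-1}(D))'$, and $\|F\|_z\le|s(P(z))|$. By Riemann's extension theorem and Fatou's lemma, $F$ extends to an element of ${\cal O}_2(V')$.

By Lemma \ref{trace}, $F-\tilde f$ is locally constant on $\Phi'$. So its fibre norm is a constant $c$ on $\Phi$. Suppose that $c>0$. Then this norm exceeds $c/2$ on a neighbourhood of $\Phi$. As $p$ is proper and $\pi$ is open, the image of that neighbourhood under $P$ contains a neighbourhood of $x$. Hence $|s-v|>c/2$ near $x$ off $D$, which contradicts (\ref{close}). Therefore $F=f$ on $\Phi'$. \hfill$\Box$

\medskip
Now let $\Phi_1,\dots,\Phi_q$ be the distinct fibres of $p$ through $z_1,\dots,z_m$. Admissible data determine a locally constant function with finite fibre norm on each $\Phi_\nu'$. Let $F_\nu$ be its extension from Theorem \ref{one}. Since $X$ is Stein, there is $t_\nu\in{\cal O}(N)$ equal to $1$ on $\Phi_\nu$ and to $0$ on the other fibres in the list. The function $F:=\sum_\nu(t_\nu\circ r)F_\nu$ interpolates the data. It belongs to ${\cal O}_2(V')$ for a neighbourhood $V$ of $\overline M$ that does not depend on the covering.

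Suppose that no uniform constant $C$ exists. Then for every $k$ there are a covering and admissible data $f^{(k)}$ of norm at most $1$ such that every solution in ${\cal O}_2(V')$ has $\sup_{\overline M}\|F\|_z\geq k^2$. On the disjoint union of these coverings, the data $(f^{(k)}/k)_{k\geq1}$ are square summable and admissible. Let $F$ interpolate them. The restriction of $kF$ to the $k$th covering solves the $k$th problem and has norm $O(k)$, a contradiction. \hfill$\Box$

\medskip\noindent
{\bf 3.2. Proof of Theorem \ref{main}\,(b).} Let $g\in A(M)$ peak strictly at $x$. By (a) there is $G\in A_2(M')$ equal to $1$ at $y$ and to $0$ on $x'\setminus\{y\}$. We correct $G$ by Bishop's series construction, cf.\ [Ga, Ch.~II].

The function $\gamma(z):=\max(1,\|G\|_z)$ is continuous on $\overline M$, and $\gamma(x)=1$. Let $\Gamma:=\max\gamma$. The compact sets $K_k:=\{\gamma\ge1+2^{-k}\}$, $k\geq1$, increase and do not contain $x$. Choose $n_k\geq1$ with $|g|^{n_k}\le2^{-k-1}/\Gamma$ on $K_k$, and put
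$$
\phi:=\sum_{k\ge1}2^{-k}g^{n_k}.
$$
Let $z\ne x$. If $\gamma(z)=1$, then $\gamma|\phi|<1$ at $z$. Otherwise let $k$ be the least index with $z\in K_k$, and put $a:=2^{1-k}$. Then $|\phi(z)|\le1-a+a^2/(4\Gamma)$ and $\gamma(z)(1-a)\le1-a^2$. So again $\gamma|\phi|<1$ at $z$. Thus $F:=(\phi\circ r)G$ agrees with $G$ on $x'$ and has $\|F\|_z<1$ for $z\ne x$. It peaks strictly at $y$.

Conversely, let $F\in A_2(M')$ peak strictly at $y$. By Dini's theorem, the series $\sum_{w\in z'}|F(w)|^2$ converges uniformly in local trivializations. So the sets $\{|F|\geq c\}$, $c>0$, are compact, and
\begin{equation}\label{gap}
\sup_{\overline{M'}\setminus O}|F|<1\quad\hbox{for every neighbourhood $O$ of $y$.}
\end{equation}
The functions $\tau_k(z)=\sum_{w\in z'}F(w)^k$, $k\geq2$, belong to $A(M)$ and are uniformly bounded. They tend to $1$ at $x$, and to $0$ uniformly off each neighbourhood of $x$. By Bishop's criterion [Ga, Ch.~II, \S11], the existence of such a sequence implies that $x$ is a strict peak point for $A(M)$.

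It remains to construct an unbounded function from $F$. By dominated convergence, $F^k\to0$ in $H^2(M')$. Choose inductively integers $k_1<k_2<\cdots$ and points $y_j\in M'$ close to $y$ such that
$$
\|F^{k_j}\|_{H^2}\le2^{-j},\qquad |F^{k_j}(y_i)|\le2^{-j}\ \ (i<j),\qquad
{\rm Re}\sum_{i\le j}F^{k_i}(y_j)>j-1 .
$$
The sum $\sum_jF^{k_j}$ lies in $H^2(M')$, and its real part at $y_j$ exceeds $j-2$. By (\ref{gap}) it is bounded off every neighbourhood of $y$. \hfill$\Box$

\medskip\noindent
{\bf 3.3. Proof of Theorem \ref{ghs}\,(1).} Fix a domain $M_1$ with $M\subset\subset M_1\subset\subset N$, and put ${\cal H}:=H^2(M_1')$. Functions in ${\cal H}$ restrict to elements of $A_2(M')$.

The pairs of distinct points of $(M_1\setminus C_M)'$ form a complex manifold of dimension $2n$. By Theorem \ref{main}\,(a), it is a countable union of compact sets $K$, each of which has a neighbourhood where $G(y_1)\ne G(y_2)$ for some fixed $G\in{\cal H}$.

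The tuples $F\in{\cal H}^{2n+1}$ that separate all pairs in $K$ form an open set. This set is also dense. Indeed, for $a\in\Co^{2n+1}$ the tuple $F-aG$ fails to separate these pairs only if $a$ lies in the image of the holomorphic map
$$
(y_1,y_2)\mapsto\frac{F(y_1)-F(y_2)}{G(y_1)-G(y_2)},
$$
and this image has measure zero. Baire's theorem completes the proof. \hfill$\Box$

\medskip\noindent
{\bf 3.4. Proof of Theorem \ref{ghs}\,(2).} Let $Y$ be a compact Riemann surface of genus at least $2$ with simple Jacobian. Then $Y$ has no nonconstant holomorphic map to an elliptic curve. Let $L$ be a hermitian holomorphic line bundle on $Y$ with positive curvature. The unit disc bundle $M\subset L^{-1}$ is a strongly pseudoconvex surface. Take a connected infinite cyclic covering $Y'\to Y$ with generator $\sigma$, and let $M'$ be the induced covering of $M$. Suppose that $f\in H^2(M')\cap C(\overline{M'})$ has no zeros on $bM'$.

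\smallskip
{\em Step 1.} For $j\ge1$, the bundle $L^{-j}$ has no nonzero bounded holomorphic section over $Y'$. Otherwise, translation by powers of $\sigma$ and Montel's theorem would give a section whose norm attains a positive maximum. But the logarithm of this norm is strictly subharmonic near the maximum.

By the argument principle, $f$ has the same number $k$ of zeros in each disc of the bundle. Their elementary symmetric functions are bounded holomorphic sections of $L^{-1},\dots,L^{-k}$, so they vanish. Thus in the fibre variable $w$,
$$
f=s\,w^k+O(w^{k+1}),
$$
where $s$ is a {\em nowhere vanishing} holomorphic section of $L^k$ over $Y'$. The mean value inequality bounds $f$ on $\{|w|\le1/2\}$, so $s$ is bounded. By Lemma \ref{trace}, $f$ vanishes on the zero section, so $k\ge1$.

\smallskip
{\em Step 2.} The function $\varphi:=-\log|s|$ is bounded below, and $i\partial\db\varphi$ is the lift of a positive form on $Y$. Let $\ell$ be a real harmonic function on $Y'$ with $\ell\circ\sigma=\ell+1$. It is a primitive of the harmonic form representing the class of the covering, and it is proper. The form $i\partial\db\ell^2=2i\partial\ell\wedge\db\ell$ descends to $Y$ and has positive integral. Hence there are $a>0$ and a smooth $\sigma$-invariant function $b$ such that
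$$
H:=\varphi-a\ell^2-b
$$
is harmonic. Clearly $H\ge-C(1+\ell^2)$. We claim that $H=\alpha\ell+\beta$ for some constants $\alpha$ and $\beta$.

For regular values $R$ of $\ell$, the form $*d\ell$ is a positive measure on the curve $\{\ell=R\}$. By Green's formula, the integrals of $*d\ell$, $*dH$ and $H*d\ell-\ell*dH$ over this curve do not depend on $R$. So the mean of $H$ over the curve is an affine function of $R$. Subtracting $\alpha\ell+\beta$ from $H$, we may assume that all these means vanish. We must show that $H=0$.

Put $m(R):=\max_{|\ell|\le R}(-H)$. For $R>0$ we have $0\le m(R)\le C(1+R^2)$. By Harnack's inequality and periodicity, there are $B>0$ and $c\in(0,1)$, independent of $R$, such that every nonnegative harmonic function $u$ on $\{|\ell-R|<B\}$ satisfies $\min_{\ell=R}u\ge c\max_{\ell=R}u$.

Given $R>0$, choose $R_1\in[R,R+1]$ such that $\pm R_1$ are regular values. Apply the inequality to $u=H+m(R+B+1)$ at the levels $\pm R_1$. Since $H\ge0$ at some point of each of these levels, we get $-H\le(1-c)\,m(R+B+1)$ on both. By the maximum principle,
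$$
m(R)\le(1-c)\,m(R+B+1).
$$
Polynomial growth now forces $m=0$. So $H\ge0$, and $H=0$ because its means vanish. This proves the claim.

\smallskip
{\em Step 3.} We have shown that $\varphi=a\ell^2+\alpha\ell+\beta+b$. The quotient $u:=s/\sigma^*s$ is a holomorphic function on $Y'$ without zeros, and
$$
\log|u|=\varphi\circ\sigma-\varphi=a(2\ell+1)+\alpha .
$$
So $u$ is nonconstant, and $(u\circ\sigma)/u$ has constant modulus $e^{2a}$. Therefore $u\circ\sigma=\lambda u$ for a constant $\lambda$ with $|\lambda|>1$. Then $u$ induces a nonconstant holomorphic map from $Y$ to the elliptic curve $\Co^*/\lambda^{\mathbb Z}$. This contradicts the choice of $Y$. \hfill$\Box$

\medskip\noindent
{\bf 3.5. Proof of Theorem \ref{ghs}\,(3).} Let $f\in L_2(bM')\cap C(bM')$ be a $CR$ function.

\smallskip
{\em Step 1: extension to a collar.} Near a point of $bM$, choose coordinates centred at that point in which $M$ is strictly convex and lies in $\{{\rm Re}\,z_1<0\}$. Let $\Gamma$ be the small cap cut from $M$ by ${\rm Re}\,z_1>-\delta$. Its nonempty slices parallel to the $z_2$-axis are convex plane domains $G$ of diameter at most $1$, with $bG\subset bM$.

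By the Baouendi--Treves theorem [BT], we can fix $\delta$ so that every continuous $CR$ function in the chart is a uniform limit of holomorphic polynomials on $\overline\Gamma\cap bM$. By the maximum principle on slices, these polynomials converge uniformly on $\overline\Gamma$. This gives a holomorphic extension $g$ that is continuous on $\overline\Gamma$.

On each slice,
$$
\int_G|g|^2\le\tfrac12\int_{bG}|g|^2 .
$$
To see this, apply Green's formula to the subharmonic function $|g|^2$ and the solution of $\Delta u=-1$, $u|_{bG}=0$. Comparison with a strip of width $1$ gives $|\nabla u|\le1/2$ on $bG$, and the inequality follows. The coarea formula then yields
$$
\int_\Gamma|g|^2\le C\int_{\overline\Gamma\cap bM}|g|^2 .
$$

Apply this to $f$ on every sheet over the chart, and sum over the sheets. Finitely many caps cover a collar of $bM$. Shrink them to products of open subsets of $bM$ with an interval. By boundary uniqueness, the local extensions then agree on overlaps. We obtain an inner collar $O\subset M\setminus C_M$ and a function $F\in H^2(O')$ that is continuous up to $bM'$ and equals $f$ there.

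\smallskip
{\em Step 2: extension to $(M\setminus C_M)'$.} As in [Br2] and [Br3], we use interpolation to pass to functions with values in a fixed Banach space. Let ${\cal H}$ be as in section 3.3. For $G\in{\cal H}$, the function
$$
z\mapsto\Lambda_z(G):=\sum_{y\in z'}F(y)G(y)
$$
is holomorphic on $O$. Since $M$ is strongly pseudoconvex and $n\ge2$, every holomorphic function on $O$ extends uniquely to $M$ [KR]. By the maximum principle, the extension is $O(\|G\|_{\cal H})$ on compact sets. So $z\mapsto\Lambda_z$ is a holomorphic map $M\to{\cal H}^*$.

Let $e_z:{\cal H}\to l_2(z')$ be the restriction operator. In local trivializations it is holomorphic in $z$. By Theorem \ref{main}\,(a) it is surjective for $z\in M\setminus C_M$. Near each such point it therefore has a holomorphic right inverse $R_z$.

The functional $\Lambda_z$ vanishes on $\ker e_z$ if and only if $\Lambda_z(I-R_ze_z)=0$. This is a holomorphic condition, and it holds on $O$. By the identity theorem it holds on the connected manifold $M\setminus C_M$. Hence $\Lambda_z$ factors uniquely through $e_z$, and it is given by pairing with an element of $l_2(z')$. Locally this element is $\Lambda_zR_z$, so it depends holomorphically on $z$. This extends $F$ to an element of ${\cal O}_2((M\setminus C_M)')$.

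\smallskip
{\em Step 3: extension across $C_M'$.} The function $\|F\|_z^2$ is plurisubharmonic on $M\setminus C_M$. Through $p$, this manifold is the complement of a finite set in the normal space $p(M)$, which has dimension $n\ge2$. By the Grauert--Remmert theorem, $\|F\|_z$ is bounded near $C_M$. By Riemann's theorem, $F$ extends to an element of ${\cal O}_2(M')$. Together with Step 1, this gives $F\in H^2(M')\cap C(\overline{M'})$ and $F|_{bM'}=f$. \hfill$\Box$

\end{document}
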